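\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\h}{{\widetilde h}}
\newcommand{\cP}{\mathcal{P}}

\title{Concentration of information under nonnegative Bakry--\'Emery curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Bobkov--Madiman concentration inequality for $-\log f(X)$ is extended from log-concave densities on $\R^n$ to densities $f=e^{-V}$ with $\Ric+\nabla^2V\ge0$ on $n$-dimensional Riemannian manifolds, with the best universal constant in the exponent. The worst possible tails are determined up to universal factors for every $n\ge2$. For $n\geq3$, they are found exactly when measured from the median, and the possible laws of $-\log f(X)$ are characterized, up to weak closure, by a single Poincar\'e-type inequality.
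\end{abstract}

\section{Introduction}

Let $(M,g)$ be a connected smooth Riemannian manifold of dimension $n$. Throughout, $M$ is either complete without boundary, or compact with convex boundary (nonnegative second fundamental form). Let $X$ be a random point of $M$ with a smooth positive density $f=e^{-V}$ with respect to the Riemannian volume. Its information content and its entropy are
\[
\h(X)=-\log f(X),\qquad h(X)=\E\,\h(X).
\]
We call $f$ \emph{log-concave} if its Bakry--\'Emery curvature is nonnegative:
\begin{equation}\label{eq:lc}
\Ric+\nabla^2V\ge0 .
\end{equation}

For $M=\R^n$ this is ordinary log-concavity. In that case Bobkov and Madiman \cite{BM} proved
\begin{equation}\label{eq:bm}
\PP\{|\h(X)-h(X)|\ge t\sqrt n\}\le2e^{-t/16},\qquad t>0,
\end{equation}
as well as the Gaussian bound $3e^{-t^2/16}$ for $t\le2\sqrt n$. Nguyen \cite{Ng} and Wang \cite{Wa} then found the sharp estimate $\Var\h(X)\le n$. Fradelizi, Madiman and Wang \cite{FMW} obtained the sharp bound for the Laplace transform, which was extended to convex measures in \cite{FLM}.

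The concentration proof in \cite{FMW} relies on all powers of $f$ being log-concave. On a manifold this fails: \eqref{eq:lc} gives a sign to neither of its two terms, and the sublevel sets of $V$ need not be convex. Does the information still concentrate, at a scale depending on the dimension alone? Our first result says that it does.

\begin{theorem}\label{thm:main}
If $X$ has a log-concave density on an $n$-dimensional manifold, then $\Var\h(X)\le n$, and for all $t>0$,
\[
\PP\{|\h(X)-h(X)|\ge t\sqrt n\}\le2e^{-t}.
\]
\end{theorem}

This bound, like the upper bounds in the next three theorems, also applies to nonsmooth log-concave densities on $\R^n$ (Remark \ref{rmk:euc}). The exponential density on the line, for which $\PP\{\h(X)-h(X)\ge t\}=e^{-1-t}$, shows that $e^{-t}$ cannot be replaced by $e^{-ct}$ with a universal $c>1$. Even on $\R^n$ the inequality is not contained in the deviation bounds of \cite{FMW}, which give $(1+t)e^{-t}$ for the upper tail when $n=1$.

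In a fixed dimension the two tails have different optimal rates. Put
\[
\alpha_n^\pm(s)=\sup\PP\{\pm(\h(X)-h(X))\ge s\},
\]
the supremum being over all log-concave densities on all $n$-dimensional manifolds.

\begin{theorem}\label{thm:tails}
There is a universal constant $C$ such that, for all $n\ge2$ and $s>0$,
\[
\frac1e\le\alpha_n^+(s)\exp\Big\{\frac{2s}{\sqrt n+1}\Big\}\le3,
\qquad
\frac1e\le\alpha_n^-(s)\exp\Big\{\frac{2s}{\sqrt n-1}\Big\}\le C .
\]
\end{theorem}

Thus the two theorems of \cite{BM} behave differently under curvature. The exponential bound survives and has the right shape. A universal Gaussian bound fails on every range of $t$ that grows to infinity with $n$.

These estimates come from one functional inequality. For $n\ge3$ it accounts for everything that \eqref{eq:lc} imposes on the law of the information content, up to weak closure.

\begin{theorem}\label{thm:char}
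If $X$ has a log-concave density on an $n$-dimensional manifold, then $\xi=\h(X)$ satisfies
\begin{equation}\label{eq:key}
\Var\big(\Phi(\xi)-\Phi'(\xi)\big)\le n\,\E\,\Phi'(\xi)^2
\end{equation}
for all $\Phi\in C^1(\R)$ with $\Phi$ and $\Phi'$ bounded. Conversely, if $n\ge3$, every random variable satisfying \eqref{eq:key} is a limit in law of information contents of log-concave densities on $n$-dimensional manifolds.
\end{theorem}

The converse makes it possible to solve extremal problems exactly. For $n\ge2$ and $0<u<1$, set
\begin{equation}\label{eq:model}
\begin{gathered}
Z(u)=\frac{\sqrt n-1}2\log u-\frac{\sqrt n+1}2\log(1-u),\\
A_*(u)=\frac{u-u_*}{u(1-u)},\qquad u_*=\frac12-\frac1{2\sqrt n}.
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:exact}
Let $n\ge2$, $p,q>0$ and $p+q<1$. The system
\begin{equation}\label{eq:system}
\begin{aligned}
(u_1-u_0)A_*(u_0)&=-\frac{n-1}n\cdot\frac{1-p-q}p,\\
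(u_1-u_0)A_*(u_1)&=\frac{1-p-q}q
\end{aligned}
\end{equation}
has a unique solution with $0<u_0<u_1<1$. If $X$ has a log-concave density on an $n$-dimensional manifold, the quantile function $Q$ of $\h(X)$ satisfies
\[
Q(1-q)-Q(p)\le Z(u_1)-Z(u_0).
\]
For every $n\ge3$ and all such $p,q$, the right-hand side is the best possible.
\end{theorem}

The choices $p=1/2$ and $q=1/2$ give the exact bounds for deviations above and below the median. Two questions are left open here: the description of all possible laws when $n=2$, and the exact values of $\alpha_n^\pm(s)$.

We record two consequences. The first identifies all fluctuations that can occur in high dimension.

\begin{cor}\label{cor:limit}
A random variable $\eta$ is the limit in law of some sequence $(\h(X_n)-h(X_n))/\sqrt n$, with $X_n$ log-concave on an $n$-dimensional manifold, if and only if $\E\eta=0$ and $\Var\Phi(\eta)\le\E\Phi'(\eta)^2$ for all $\Phi$ as in Theorem \ref{thm:char}.
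\end{cor}

The second gives a condition under which the Euclidean estimate of \cite{FMW} persists.

\begin{cor}\label{cor:fmw}
Let $\beta<1$. If both \eqref{eq:lc} and $\Ric+(1-\beta)\nabla^2V\ge0$ hold, then
\[
\E e^{\beta(\h(X)-h(X))}\le e^{-n\beta}(1-\beta)^{-n}.
\]
\end{cor}

Given \eqref{eq:lc}, the extra hypothesis holds for $0\le\beta<1$ when $\Ric\ge0$, and for $\beta\le0$ when $V$ is convex. On $\R^n$ the whole range of \cite{FMW} is recovered.

Several of our tools are borrowed. The proof of \eqref{eq:key} is an instance of the $L^2$ duality method. Retaining the dimensional term in Bochner's formula is the idea behind Nguyen's variance bound \cite{Ng} (see also \cite{BGG}), and the variance part of Theorem \ref{thm:main} is a direct adaptation of it. On manifolds with boundary the method was developed by Kolesnikov and Milman \cite{KM}. Our bound on exponential moments follows the iteration of Aida and Stroock \cite{AS}. Warped products with small spherical fibres are a standard device \cite{Lo}, and related examples with singular densities appear in \cite{DHPW}. Curvature has also entered this subject in other ways. As reported in \cite{FMW}, an inequality of the form \eqref{eq:bm} on $\R^n$ can be deduced from the work of Klartag and Kolesnikov \cite{KK} on Hessian metrics; for random walks on groups, see \cite{HHPS}.

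Section \ref{sec:poin} proves \eqref{eq:key}, and Section \ref{sec:dev} derives deviation bounds from it. Section \ref{sec:ric} converts the inequality into a Riccati equation, whose solutions are turned into manifolds in Section \ref{sec:warp}. The pieces are assembled in Section \ref{sec:pf}, where Theorem \ref{thm:char} is also extended to the Riemannian analogues of convex measures.

\section{A Poincar\'e-type inequality for the information content}\label{sec:poin}

\begin{defn}
For real $N\ge1$, we write $\xi\in\cP_N$ if
\begin{equation}\label{eq:PN}
\Var\big(\Phi(\xi)-\Phi'(\xi)\big)\le N\,\E\,\Phi'(\xi)^2
\end{equation}
for all $\Phi\in C^1(\R)$ with $\Phi$ and $\Phi'$ bounded.
\end{defn}

This class is closed under translations and under convergence in law. The support of any $\xi\in\cP_N$ is an interval, since otherwise a function $\Phi'\geq0$ supported in a gap would violate \eqref{eq:PN}. Hence the quantile function of $\xi$ is continuous on $(0,1)$.

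Inequality \eqref{eq:PN} extends to bounded Lipschitz functions that are $C^1$ off a finite set $F$, \emph{with the convention $\Phi'=0$ on $F$}. To see this, apply it to primitives of $\Phi'\cdot\min\{1,k\operatorname{dist}(\cdot,F)\}$ and let $k\to\infty$.

It costs nothing to replace \eqref{eq:lc} by
\begin{equation}\label{eq:sigma}
\Ric+\nabla^2V\ge\sigma\,dV\otimes dV,\qquad \sigma>-1/n,
\end{equation}
which on $\R^n$ means that $f$ is $\sigma$-concave. Whenever $n$ and $\sigma$ are given, we use the notation
\begin{equation}\label{eq:par}
m=n-1,\qquad\lambda=1+n\sigma,\qquad N=1+m\lambda .
\end{equation}
In the log-concave case, $\sigma=0$, $\lambda=1$ and $N=n$.

\begin{prop}\label{prop:poin}
Under \eqref{eq:sigma}, $\lambda\h(X)\in\cP_N$.
\end{prop}

\begin{proof}
Let $L=\Delta-\langle\nabla V,\nabla\cdot\rangle$, and let $\E$ denote integration against the law $\mu$ of $X$. Let $\mathcal D$ be $C_c^\infty(M)$ if $M$ has no boundary, and the space of smooth functions with zero normal derivative otherwise. Then $L\mathcal D$ is dense among the functions of mean zero in $L^2(\mu)$. In the first case this holds because $L$ is essentially self-adjoint on $\mathcal D$ and its kernel consists of the constants \cite[Section 3.2]{BGL}. In the second case it follows from the solvability of the Neumann problem.

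For $\psi\in\mathcal D$, the integrated Bochner formula, with Reilly's boundary term \cite[Theorem 1.1]{KM}, reads
\[
\E(L\psi)^2=\E\|\nabla^2\psi\|^2+\E(\Ric+\nabla^2V)(\nabla\psi,\nabla\psi)
+\int_{\partial M}\mathrm{II}(\nabla\psi,\nabla\psi)f .
\]
Put $D=\langle\nabla V,\nabla\psi\rangle$. Since $\|\nabla^2\psi\|^2\ge(\Delta\psi)^2/n$ and $\Delta\psi=L\psi+D$,
\[
\E(L\psi)^2\ge\frac1n\E(L\psi+D)^2+\sigma\E D^2
=\frac{\E(L\psi+\lambda D)^2+(\lambda-1)\E(L\psi)^2}{n\lambda}.
\]
That is, $\E(L\psi+\lambda D)^2\le N\,\E(L\psi)^2$.

Integration by parts gives $\E[\Phi(\lambda V)L\psi]=-\lambda\E[\Phi'(\lambda V)D]$. Therefore
\[
\E\big[(\Phi-\Phi')(\lambda V)\,L\psi\big]=-\E\big[\Phi'(\lambda V)(L\psi+\lambda D)\big]
\le\sqrt N\,\|\Phi'(\lambda V)\|_2\|L\psi\|_2 .
\]
The supremum of the left-hand side over $\|L\psi\|_2\le1$ is the standard deviation of $(\Phi-\Phi')(\lambda V)$.
\end{proof}

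\begin{rmk}\label{rmk:euc}
By Gaussian smoothing, any log-concave density $f$ on $\R^n$ is a limit, in $L^1$ and almost everywhere, of smooth positive log-concave densities $f_k$. For bounded continuous $\varphi$ we then have $\int\varphi(-\log f_k)f_k\to\int_{\{f>0\}}\varphi(-\log f)f$. So the information content of $f$ belongs to $\cP_n$. This is the only property used for the upper bounds in Theorems \ref{thm:main}--\ref{thm:exact}.
\end{rmk}

\section{Deviation inequalities in the class $\cP_N$}\label{sec:dev}

In this section $N\ge1$ is arbitrary, $\xi\in\cP_N$, and
\[
\kappa=\sqrt N,\qquad a=\kappa+1,\qquad b=\kappa-1,
\]
with $1/b=\infty$ if $N=1$. By the triangle inequality for standard deviations, \eqref{eq:PN} implies the Poincar\'e inequality
\begin{equation}\label{eq:ordinary}
\Var\Phi(\xi)\le a^2\,\E\Phi'(\xi)^2 .
\end{equation}
By the theorem of Gromov and Milman \cite{GM} (see also \cite{AS}), it follows that $\E e^{c|\xi|}<\infty$ for some $c>0$. Applying \eqref{eq:PN} to truncations of $\Phi(x)=x$ now gives
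\begin{equation}\label{eq:var}
\Var\xi\le N .
\end{equation}
For the rest of the section we assume $\E\xi=0$ and write $\Lambda(\gamma)=\E e^{\gamma\xi}$. It is convenient to rewrite \eqref{eq:PN} as
\begin{equation}\label{eq:form}
\E\big[(\Phi-\Phi')^2-N\Phi'^2\big](\xi)\le\big(\E(\Phi-\Phi')(\xi)\big)^2 .
\end{equation}

\begin{lem}\label{lem:mgf}
For $-2/b<\gamma<2/a$,
\begin{equation}\label{eq:prod}
\Lambda(\gamma)\le\prod_{j\ge1}(1-x_j^2)^{-2^{j-1}}<\infty,\qquad x_j=\frac{\kappa|\gamma|}{2^j-\gamma}.
\end{equation}
If moreover $x_j\le2^{-j}$ for all $j$, then $\Lambda(\gamma)^2\le3$.
\end{lem}

\begin{proof}
Let $-1/b<\tau<1/a$, which means $\kappa|\tau|<1-\tau$, and suppose $\Lambda(\tau)<\infty$. Take $\Phi(x)=\min\{e^{\tau x},R\}$ in \eqref{eq:form}. The left-hand side is at least $((1-\tau)^2-N\tau^2)\,\E[e^{2\tau\xi};e^{\tau\xi}<R]$. As $R\to\infty$, the right-hand side tends to $(1-\tau)^2\Lambda(\tau)^2$. Thus
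\begin{equation}\label{eq:rec}
\Lambda(2\tau)\le\Big(1-\frac{N\tau^2}{(1-\tau)^2}\Big)^{-1}\Lambda(\tau)^2 .
\end{equation}
Use this for $\tau=2^{-j}\gamma$, $j\ge1$. Since $\Lambda(2^{-j}\gamma)^{2^j}\to1$, we obtain \eqref{eq:prod}. For the last claim,
\[
-\sum_{j\ge1}2^j\log(1-4^{-j})=\sum_{k\ge1}\frac1{k(2^{2k-1}-1)}\le1+\frac1{14}\cdot\frac43<\log3 .\qedhere
\]
\end{proof}

The product in \eqref{eq:prod} blows up at the ends of the range, so Chernoff's bound would lose a polynomial factor. A truncated test function avoids this loss.

\begin{lem}\label{lem:trunc}
Let $s>0$, $\gamma\ne0$ and $\kappa|\gamma|\le1-\gamma$. Put
\[
P=\PP\{\gamma\xi\ge|\gamma|s\},\qquad z=e^{-|\gamma|s}\Lambda(\gamma),\qquad c=\max\{1,1-\gamma\}.
\]
Then $P\le c^2z^2$ and $P(1-2cz)\le N\gamma^2z^2$.
\end{lem}

\begin{proof}
Let $\Phi(x)=\min\{1,e^{\gamma x-|\gamma|s}\}$ and $y=\E[\Phi(\xi);\Phi(\xi)<1]$, so that $P+y\le z$. Since $\E[\Phi(\xi)^2;\Phi(\xi)<1]\ge y^2$, inequality \eqref{eq:form} gives
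\[
P+\big((1-\gamma)^2-N\gamma^2\big)y^2\le\big(P+(1-\gamma)y\big)^2 .
\]
Dropping the second term on the left proves the first claim. Expanding the square gives
\[
P\le P\big(P+2(1-\gamma)y\big)+N\gamma^2y^2\le2czP+N\gamma^2z^2 .\qedhere
\]
\end{proof}

\begin{prop}\label{prop:one}
For all $s>0$, $\PP\{\xi\ge s\}\le3e^{-2s/a}$. If $N\ge2$, then also $\PP\{\xi\le-s\}\le Ce^{-2s/b}$ with a universal constant $C$.
\end{prop}

\begin{proof}
We use the first bound of Lemma \ref{lem:trunc}. For $\gamma=1/a$ we have $c=1$ and $x_j=\kappa/(2^ja-1)\le2^{-j}$, so $\Lambda(\gamma)^2\le3$.

For $\gamma=-1/b$ we have $c=\kappa/b\le2+\sqrt2$. The numbers $x_j=\kappa/(2^j\kappa-2^j+1)$ decrease in $\kappa$. Hence $\Lambda(\gamma)$ is at most the finite value of the product in \eqref{eq:prod} for $\kappa=\sqrt2$.
\end{proof}

\begin{prop}\label{prop:two}
For all $t>0$, $\PP\{|\xi|\ge t\kappa\}\le2e^{-t}$.
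\end{prop}

\begin{proof}
Put $p=\PP\{\xi\le-t\kappa\}$, $q=\PP\{\xi\ge t\kappa\}$ and $S=p+q$. We may assume $S>0$.

First let $t\le2$. Take $\Phi(x)=\max\{-t\kappa,\min\{x,t\kappa\}\}$. On the two tail events $(\Phi-\Phi')(\xi)$ equals $-t\kappa$ and $t\kappa$, so its variance is at least $4t^2Npq/S$. By \eqref{eq:PN},
\[
4t^2pq\le S(1-S).
\]
By \eqref{eq:var} and Cantelli's inequality, $p,q\le\theta:=1/(1+t^2)$, and so $pq\ge\theta(S-\theta)$. If $S>\theta$, then using $t^2\theta=1-\theta$ we get
\[
4(1-\theta)(S-\theta)\le S(1-\theta).
\]
In all cases, therefore, $S\le4\theta/3$. The function $e^t/(1+t^2)$ is nondecreasing and $e^2/5<3/2$, so $S\le2e^{-t}$.

For $2\le t\le5/2$, Chebyshev's inequality gives $Se^t\le e^t/t^2\le e^{5/2}/6.25<2$.

Finally let $t\ge5/2$. We use the second bound of Lemma \ref{lem:trunc} with $s=t\kappa$. For $\gamma=1/(2\kappa)$, each $x_j$ is largest when $N=1$. In that case the product in \eqref{eq:prod} equals $2e^{-1/2}$, because the function $e^{-\tau}/(1-\tau)$ satisfies \eqref{eq:rec} with equality. Hence $c=1$, $z\le2e^{-(t+1)/2}<0.35$, and
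\[
q\le\frac{e^{-1-t}}{0.3}<\frac54e^{-t}.
\]
For $\gamma=-1/\kappa$ we have $c\le2$ and $x_j\le2^{-j}$. Hence $z\le\sqrt3e^{-t}<0.15$, and
\[
p\le\frac{3e^{-2t}}{0.4}<\frac34e^{-t}.\qedhere
\]
\end{proof}

\section{Reduction to a Riccati equation}\label{sec:ric}

Fix $n\ge2$ and $\sigma>-1/n$, with the notation \eqref{eq:par}. Let $U$ be uniformly distributed on $(0,1)$.

\begin{defn}
A locally absolutely continuous function $Q$ on an interval is a \emph{profile} if, almost everywhere,
\begin{equation}\label{eq:ric}
Q'=A+B,\qquad A'=A^2+\frac{B^2}m+\sigma(A+B)^2
\end{equation}
for some locally absolutely continuous $A$ and some $B\in L^2_{\rm loc}$. Unless stated otherwise, the interval is $(0,1)$.
\end{defn}

If $Q$ is a profile and $d>0$, then $u\mapsto Q(c+du)$ is a profile on the corresponding interval, with the pair $d\cdot A(c+du)$, $d\cdot B(c+du)$.

\begin{ex}\label{ex:Z}
For $\sigma=0$, the function $Z$ of \eqref{eq:model} is an increasing profile, with the pair $A_*$ and
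\[
B_*(u)=\frac m{2\sqrt n\,u(1-u)}.
\]
Indeed, since $u_*(1-u_*)=m/(4n)$,
\[
Z'=\frac{u+(\sqrt n-1)/2}{u(1-u)}=A_*+B_*,\qquad
A_*'-A_*^2=\frac{u_*(1-u_*)}{u^2(1-u)^2}=\frac{B_*^2}m .
\]
\end{ex}

\begin{lem}\label{lem:smooth}
If $N>1$, every $\zeta\in\cP_N$ is a limit in law of members of $\cP_N$ that have smooth positive densities on $\R$.
\end{lem}

\begin{proof}
Let $G$ be an independent standard normal variable, let $\delta>0$, and put $\zeta_\delta=\zeta+\delta G$. Given $\Phi$, write
\[
S(x)=\E\Phi'(x+\delta G)^2,\qquad v(x)=\Var\Phi'(x+\delta G)\le S(x).
\]
By the Gaussian Poincar\'e inequality and the triangle inequality,
\[
\Var(\Phi-\Phi')(x+\delta G)\le\big(\delta\sqrt{S(x)}+\sqrt{v(x)}\big)^2\le v(x)+(2\delta+\delta^2)S(x).
\]
By \eqref{eq:PN} for the function $x\mapsto\E\Phi(x+\delta G)$, the conditional expectation of $(\Phi-\Phi')(\zeta_\delta)$ given $\zeta$ has variance at most $N\,\E(S-v)(\zeta)$. The law of total variance then shows that $\zeta_\delta\in\cP_{N'}$ with $N'=N+2\delta+\delta^2$.

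Now put $\theta=(\sqrt N-1)/(\sqrt{N'}-1)\in(0,1)$ and write
\[
\Phi-\Phi'=(\Phi-\theta\Phi')-(1-\theta)\Phi'.
\]
Apply the inequality for $\zeta_\delta$ to $x\mapsto\Phi(\theta x)$. It shows that the standard deviation of $(\Phi-\Phi')(\theta\zeta_\delta)$ is at most
\[
(\theta\sqrt{N'}+1-\theta)\|\Phi'(\theta\zeta_\delta)\|_2=\sqrt N\|\Phi'(\theta\zeta_\delta)\|_2 .
\]
So $\theta\zeta_\delta\in\cP_N$, and $\theta\zeta_\delta\to\zeta$ as $\delta\to0$.
\end{proof}

\begin{prop}\label{prop:profile}
If $\lambda\xi\in\cP_N$, there are increasing profiles $Q_k$ such that $Q_k(U)\to\xi$ in law.
\end{prop}

\begin{proof}
By Lemma \ref{lem:smooth} we may assume that the quantile function $Q$ of $\xi$ is a smooth diffeomorphism of $(0,1)$ onto $\R$. Given $y\in C_c^\infty(0,1)$, choose $\Phi$ such that $\Phi'(\lambda Q)=\lambda Q'y+y'$. Then $\Phi'\in C_c^\infty(\R)$, and integration by parts gives
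\[
-\int_0^1(\Phi-\Phi')(\lambda Q)\,y'\,du=\int_0^1(\lambda Q'y+y')^2\,du .
\]
Since $\int y'=0$, \eqref{eq:PN} bounds the left-hand side by $\sqrt N\|\lambda Q'y+y'\|_2\|y'\|_2$. Hence $\int(\lambda Q'y+y')^2\le N\int y'^2$. Expanding the square, integrating by parts and dividing by $\lambda$, we arrive at the Hardy-type inequality
\begin{equation}\label{eq:hardy}
\int_0^1\big(my'^2-(\lambda Q'^2-Q'')y^2\big)\,du\ge0 .
\end{equation}
It extends to all compactly supported Lipschitz $y$.

Fix $\delta\in(0,1)$ and let $z$ solve
\[
mz''+(\lambda Q'^2-Q'')z=0,\qquad z(\delta)=0,\quad z'(\delta)=1 .
\]
Jacobi's classical argument shows that $z>0$ on $(\delta,1)$. Indeed, if $z(\delta')=0$ for some $\delta'\in(\delta,1)$, then $y=z1_{[\delta,\delta']}$ gives equality in \eqref{eq:hardy}. As a minimizer, $y$ is a weak solution of the differential equation on $(0,1)$, hence smooth. But $y$ has a corner at $\delta$.

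On $(\delta,1)$ put $Y=z'/z$, $A=(Q'-mY)/n$ and $B=m(Q'+Y)/n$. Then $A+B=Q'$ and
\[
A'=\frac{\lambda Q'^2+mY^2}n,\qquad A^2+\frac{B^2}m=\frac{Q'^2+mY^2}n ,
\]
which is \eqref{eq:ric}. So $u\mapsto Q(\delta+(1-\delta)u)$ is an increasing profile on $(0,1)$. Let $\delta\to0$.
\end{proof}

\section{Warped products}\label{sec:warp}

Replacing $g$ by $c^2g$ preserves \eqref{eq:sigma} and the convexity of the boundary, and adds $n\log c$ to the information content. Additive constants in $V$ may therefore be ignored in the constructions below.

\begin{prop}\label{prop:warp}
Let $n\ge3$ and let $Q$ be a profile. Then $Q(U)$ is a limit in law of information contents of densities satisfying \eqref{eq:sigma} on $n$-dimensional manifolds.
\end{prop}

\begin{proof}
It is enough to approximate the law of $Q$ under the uniform distribution on $J=[\delta,1-\delta]$, for each small $\delta$.

Approximate $B$ in $L^2(J)$ by smooth functions that vanish near the endpoints of $J$, and solve \eqref{eq:ric} again with the same values $A(\delta)$ and $Q(\delta)$. The right-hand side of the equation for $A$ is a quadratic polynomial in $A$ whose coefficients converge in $L^1(J)$. By Gronwall's lemma, the new functions $A$ and $Q$ eventually exist on all of $J$ and converge uniformly to the old ones. So we may assume that $A,B,Q$ are smooth on $J$ and that $B=0$ near its endpoints.

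Write $Q=\varphi+mw$ with $\varphi'=A$ and $mw'=B$. Define a coordinate $x$ by $dx=e^{\varphi}du$, and denote derivatives in $x$ by dots. On $M=J\times S^m$ take
\[
g=dx^2+\varepsilon^2e^{2w}g_{S^m},\qquad V=Q+\text{const}.
\]
The volume element is $\varepsilon^me^{Q}\,du\,d\mathrm{vol}_{S^m}$. Hence $u$ is uniform on $J$ under the density $e^{-V}$, and the information content has the required law. The boundary is totally geodesic, because $w$ is constant near it.

The tensors $\Ric$ and $\nabla^2V$ have no mixed components. For $\partial_x$ and for a unit vector $e$ tangent to the sphere, the usual warped product formulas give
\begin{align*}
\Ric(\partial_x,\partial_x)&=-m(\ddot w+\dot w^2),&\nabla^2V(\partial_x,\partial_x)&=\ddot\varphi+m\ddot w,\\
\Ric(e,e)&=\frac{m-1}{\varepsilon^2e^{2w}}-\ddot w-m\dot w^2,&\nabla^2V(e,e)&=\dot w(\dot\varphi+m\dot w).
\end{align*}
By \eqref{eq:ric}, the two terms in the first line add up to
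\[
\ddot\varphi-m\dot w^2=e^{-2\varphi}\Big(A'-A^2-\frac{B^2}m\Big)=\sigma\dot V^2 .
\]
Since $m\ge2$, the sum in the second line is positive for small $\varepsilon$. This proves \eqref{eq:sigma}.
\end{proof}

For $\sigma=0$ the boundary can be removed. Continue $w$ by constants, and $\varphi$ as a smooth, steeply growing convex function of $x$. This gives complete examples on $\R\times S^m$ with arbitrarily little added mass.

A circle has no curvature to contribute, so the argument fails for $n=2$. The particular law needed for Theorem \ref{thm:tails} can still be realized.

\begin{prop}\label{prop:disc}
For $n=2$, $Z(U)$ is a limit in law of information contents of log-concave densities on Riemannian discs with convex boundary.
\end{prop}

\begin{proof}
Use polar coordinates $(r,\vartheta)$ with $w=\log r\le R$; primes denote derivatives in $w$. Let $V$ and $\chi$ be smooth functions of $w$ that vanish near $-\infty$, and put
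\[
g=\rho^{-2}dr^2+r^2d\vartheta^2,\qquad\rho=e^{V-\chi},\qquad z=V'-1,\qquad k=\chi'.
\]
The metric is flat near the centre, and the boundary has geodesic curvature $\rho/r>0$. After division by $(\rho/r)^2$, the Gauss curvature is $\chi'-V'$, and the angular and radial eigenvalues of $\nabla^2V$ are $V'$ and $V''+V'(V'-\chi'-1)$. So \eqref{eq:lc} amounts to
\begin{equation}\label{eq:disc}
k\ge0,\qquad W:=z'+z^2-kz-1\ge0 .
\end{equation}
The density of $w$ is proportional to $e^{2w-2V+\chi}$, whose logarithmic derivative is $k-2z$.

The pair $k=2$, $z_0=1+\sqrt2\tanh(\sqrt2w)$ gives $W=0$. For this pair the density of $w$ is proportional to $\cosh^{-2}(\sqrt2w)$, so $u=(1+\tanh(\sqrt2w))/2$ has constant density. Moreover, up to additive constants, $V=2w+\log\cosh(\sqrt2w)=Z(u)$.

It remains to attach a flat centre. Let $\eta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Take
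\[
k(w)=2\eta(w+R+1),\qquad z(w)=-1+\eta(w+R)\big(z_0(w)+1\big).
\]
For $w\le-R-1$ we have $z=-1$ and $W=k\ge0$. For $w\ge-R$ we have $W=0$.

In between, $k=2$ and $W=z'+(z-1)^2-2$. Writing $\eta$ for $\eta(w+R)$, we have $z'\ge\eta z_0'$ and $z=z_0-(1-\eta)(1+z_0)$. Thus
\[
W\ge(1-\eta)\big(2(1-z_0^2)-z_0'\big).
\]
This is nonnegative for large $R$, because $z_0\to1-\sqrt2$ and $z_0'\to0$ as $w\to-\infty$. So \eqref{eq:disc} holds.

For large $R$ we also have $k-2z\ge2$ on $\{w\le-R\}$. The probability of this set is then at most half the density of $w$ at $-R$, which tends to $0$ as $R\to\infty$. The claim follows.
\end{proof}

\section{Proofs of Theorems \ref{thm:main}--\ref{thm:exact}}\label{sec:pf}

Propositions \ref{prop:poin}, \ref{prop:profile} and \ref{prop:warp} together give the following statement. Its case $\sigma=0$, with Proposition \ref{prop:poin} for $n\le2$, is Theorem \ref{thm:char}.

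\begin{theorem}
Let $n\ge3$ and $\sigma>-1/n$. The weak closure of the set of laws of $(1+n\sigma)\h(X)$, over all densities satisfying \eqref{eq:sigma} on $n$-dimensional manifolds, is $\cP_N$ with $N=n(1+(n-1)\sigma)$.
\end{theorem}

From now on $\sigma=0$, so that $N=n$, $a=\sqrt n+1$ and $b=\sqrt n-1$. Theorem \ref{thm:main} follows from Proposition \ref{prop:poin}, inequality \eqref{eq:var} and Proposition \ref{prop:two}.

\begin{proof}[Proof of Theorem \ref{thm:tails}]
The upper bounds are given by Proposition \ref{prop:one}. For the lower bounds, Example \ref{ex:Z} and Propositions \ref{prop:warp} and \ref{prop:disc} provide log-concave $X_k$ in dimension $n$ with $\h(X_k)\to Z(U)$ in law. The variances are bounded, so $h(X_k)\to\E Z(U)=1$. Hence
\[
\alpha_n^\pm(s)\ge\PP\{\pm(Z(U)-1)>s\}.
\]
Using $\log2<1$ and $a=b+2$, we have
\begin{align*}
Z(u)-1&\ge-\tfrac a2\big(\log(1-u)+1\big)&&\text{for }u\ge1/2,\\
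Z(u)-1&\le\tfrac b2(\log u+1)&&\text{for }u\le1/2 .
\end{align*}
So $Z(U)-1>s$ when $1-U<e^{-1-2s/a}$, and $Z(U)-1<-s$ when $U<e^{-1-2s/b}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
The function $A_*$ is an increasing bijection of $(0,1)$ onto $\R$. Replace the factor $u_1-u_0$ in \eqref{eq:system} by a parameter $\tau>0$. The two equations then determine $u_0$ and $u_1$, and $u_1-u_0$ decreases continuously from $1$ to $0$ as $\tau$ increases. It equals $\tau$ exactly once, which proves existence and uniqueness.

We next build the extremal profile. Put $d=(u_1-u_0)/(1-p-q)$ and $v=u_0+d(u-p)$, and define
\[
(\bar A,\bar B)(u)=
\begin{cases}
\big(-\frac m{nu},\ \frac m{nu}\big),&0<u<p,\\[2pt]
\big(d\cdot A_*(v),\ d\cdot B_*(v)\big),&p\le u\le1-q,\\[2pt]
\big(\frac1{1-u},\ 0\big),&1-q<u<1 .
\end{cases}
\]
Each piece solves the Riccati equation in \eqref{eq:ric}, and \eqref{eq:system} says precisely that $\bar A$ is continuous. A primitive $\bar Q$ of $\bar A+\bar B$ is therefore a nondecreasing profile, and
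\[
\bar Q(1-q)-\bar Q(p)=Z(u_1)-Z(u_0).
\]
Convergence in law implies convergence of quantile functions at the continuity points of the limit. So Proposition \ref{prop:warp} shows that the bound cannot be lowered when $n\ge3$.

For the same reason, Propositions \ref{prop:poin} and \ref{prop:profile} reduce the upper bound to the case where $Q$ is an increasing profile, with a pair $A,B$. Note that $A$ is nondecreasing. If $A(1-q)>0$, then $1/A>0$ and $(1/A)'\le-1$ on $[1-q,1)$. If $A(p)<0$, then on $(0,p]$ the condition $Q'\ge0$ gives $B\ge|A|$, and hence $(1/|A|)'\ge n/m$. Integrating these inequalities, we find that in all cases
\begin{equation}\label{eq:ends}
A(1-q)\le\frac1q=\bar A(1-q),\qquad A(p)\ge-\frac m{np}=\bar A(p).
\end{equation}

On $[p,1-q]$ let $H=\sqrt n\,v(1-v)/d>0$. Direct substitution gives
\[
H'+2H\bar A=1,\qquad 2H\bar B=m .
\]
By \eqref{eq:ric} and the convexity of the square,
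\[
(A-\bar A)'\ge2\bar A(A-\bar A)+\frac{2\bar B}m(B-\bar B).
\]
Consequently
\[
\big(H(A-\bar A)\big)'\ge(A-\bar A)+(B-\bar B)=Q'-\bar Q' .
\]
By \eqref{eq:ends}, the integral of the left-hand side over $[p,1-q]$ is nonpositive. Thus $Q(1-q)-Q(p)\le\bar Q(1-q)-\bar Q(p)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:limit}]
By \eqref{eq:ordinary}, the normalized variables satisfy the Poincar\'e inequality with constant $(1+1/\sqrt n)^2$. They are centred and have variance at most $1$. Any limit is therefore centred and has Poincar\'e constant at most $1$.

Conversely, if $\eta$ has these two properties, the triangle inequality gives $(\sqrt n-1)\eta\in\cP_n$. For each $n\ge3$, Theorem \ref{thm:char} approximates this variable in law by information contents. Their means tend to $0$, because their variances are bounded. Choose for each $n$ a sufficiently close approximation.
\end{proof}

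\begin{proof}[Proof of Corollary \ref{cor:fmw}]
We use the bootstrapping argument of \cite{FMW}. Let $I$ be the closed interval with endpoints $1$ and $1-\beta$, and put $F(p)=\log\int f^p$. If $p\in I$ and $F(p)<\infty$, the density proportional to $f^p$ is log-concave. Lemma \ref{lem:mgf} then gives $F(p(1-\gamma))<\infty$ for $|\gamma|<2/a$. Starting from $p=1$, finitely many such steps show that $F$ is finite in a neighbourhood of $I$.

For these densities the variance bound reads $p^2F''(p)\le n$. Since $F(1)=0$ and $F'(1)=-h(X)$, two integrations give
\[
F(1-\beta)-\beta h(X)\le-n\beta-n\log(1-\beta),
\]
which is the claim.
\end{proof}

\end{document}
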